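\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\I}{\mathcal I}
\newcommand{\B}{\mathcal B}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}}

\title{\bf From the Frenkel-Kontorova model to the Peierls-Nabarro model:\\ a short proof with a rate of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fino, Ibrahim and Monneau proved that a rescaled, fully overdamped Frenkel-Kontorova model in dimension $n\ge1$ converges to a Peierls-Nabarro model, that is, to the Laplace or heat equation in a half-space with a nonlinear dynamical boundary condition. We give an elementary proof of their theorem. Averaging the discrete solution produces a smooth function which almost solves the continuous problem and all the finer discrete problems. Existence, uniqueness and convergence then follow from a single maximum principle, with no doubling of variables. The proof needs less regularity of the data and gives the rate $\eps^{1/5}$.
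\end{abstract}

\noindent{\small{\bf MSC:} 35D40; 49L25; 65M15}

\section{Introduction}\label{sec:intro}

The motion of a dislocation in a crystal can be described atom by atom, with the Frenkel-Kontorova model, or by a continuous phase field, with the Peierls-Nabarro model. The passage from the first description to the second was obtained formally in \cite{EIM} and proved by Fino, Ibrahim and Monneau in \cite{FIM}, where the physical motivation can be found. The purpose of this paper is to give a much simpler proof of that result.

\subsection{Peierls-Nabarro model}

Let $n\ge1$, $\beta\ge0$ and $0<T\le+\infty$. We write $x=(x',x_n)\in\R^{n-1}\times\R$ and $\Omega=\{x_n>0\}$. The continuous model is
\begin{equation}\label{PN}
\left\{\begin{aligned}
&\beta u_t=\Delta u &&\text{in }\Omega\times(0,T),\\
&u_t=F(u)+\frac{\partial u}{\partial x_n} &&\text{on }\partial\Omega\times(0,T),
\end{aligned}\right.
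\end{equation}
together with
\begin{equation}\label{PN0}
u(\cdot,0)=u_0\quad\text{on }\Gamma,\qquad\text{where}\quad
\Gamma:=\begin{cases}\Ob&\text{if }\beta>0,\\ \partial\Omega&\text{if }\beta=0.\end{cases}
\end{equation}
Our standing assumption is
\begin{equation}\label{reg}
F\in W^{1,\infty}(\R),\qquad u_0\in W^{2,\infty}(\Gamma).
\end{equation}
It is weaker than the assumption $F\in W^{2,\infty}(\R)$, $u_0\in W^{3,\infty}(\Gamma)$ made in \cite{FIM}.

\subsection{Frenkel-Kontorova model}

For $\eps>0$, let $\Omega^\eps$, $\partial\Omega^\eps$, $\Ob^\eps$ and $\Gamma^\eps$ be the intersections of $\Omega$, $\partial\Omega$, $\Ob$ and $\Gamma$ with the lattice $\eps\Z^n$. We use the difference operators
\[
\delta_\eps u(x)=\frac{u(x+\eps e_n)-u(x)}{\eps},\qquad
\Delta'_\eps u(x)=\sum_{i=1}^{n-1}\frac{u(x+\eps e_i)-2u(x)+u(x-\eps e_i)}{\eps^2},
\]
from which the discrete Laplacian and the discrete normal derivative are built:
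\begin{equation}\label{ops}
\Delta^\eps u(x)=\Delta'_\eps u(x)+\frac{\delta_\eps u(x)-\delta_\eps u(x-\eps e_n)}{\eps},\qquad
D^\eps u=\delta_\eps u+\eps\Delta'_\eps u .
\end{equation}
The discrete model is
\begin{equation}\label{FK}
\left\{\begin{aligned}
&\beta u_t=\Delta^\eps u &&\text{in }\Omega^\eps\times(0,T),\\
&u_t=F(u)+D^\eps u &&\text{on }\partial\Omega^\eps\times(0,T),
\end{aligned}\right.
\end{equation}
together with
\begin{equation}\label{FK0}
u(\cdot,0)=u_0\quad\text{on }\Gamma^\eps .
\end{equation}

\subsection{Main result}

A function of $(x,t)$ will be called \emph{bounded} if it is bounded for $t\le T'$, for every $T'<T$. Viscosity solutions are recalled in Section~\ref{sec:visc}.

\begin{theorem}[\textbf{Existence, uniqueness and convergence}]\label{main}
Let $\beta\ge0$ and $0<T\le+\infty$, and assume \eqref{reg}. For each $\eps>0$, problem \eqref{FK}-\eqref{FK0} has a unique bounded viscosity solution $u^\eps$. Problem \eqref{PN}-\eqref{PN0} has a unique bounded viscosity solution $u^0$. For each finite $T'\le T$ there is a constant $C$ such that, for $0<\eps\le1$,
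\begin{equation}\label{rate}
|u^\eps(x,t)-u^0(x,t)|\le C(1+x_n)\,\eps^{1/5}\qquad\text{on }\Ob^\eps\times[0,T').
\end{equation}
In particular, $\|u^\eps-u^0\|_{L^\infty(K\cap(\Ob^\eps\times[0,T)))}\to0$ as $\eps\to0$ for every compact set $K\subset\Ob\times[0,T)$.
\end{theorem}

This statement contains \cite[Theorem~1.1]{FIM}. Estimate \eqref{rate} also answers the question of a rate of convergence raised there; we do not claim that the exponent is optimal.

\begin{remark}
The solutions are restrictions of solutions defined for all $t\ge0$, so they are bounded in the usual sense when $T<+\infty$. For $T=+\infty$ our convention cannot be avoided: if $\beta=0$, $u_0=0$ and $F=1$, the solution is $t$. A growth restriction in space is also needed for uniqueness, in both models: if $\beta=0$, $u_0=0$ and $F=0$, then $0$ and $x_n+t$ are both solutions.
\end{remark}

The proof in \cite{FIM}, the only earlier one known to us, follows the method of half-relaxed limits of \cite{BS}. It therefore has to compare two functions that are merely semicontinuous. This is done by doubling the variables, with Ishii's lemma and a test function due to Barles. The case $\beta=0$ also calls on the Poisson kernel, Schauder estimates and a limit $\beta\to0$.

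Here we only ever compare a subsolution or supersolution with a \emph{test function}, which can be done directly from the definition. The test functions that matter are averages of $u^\eps$. Averaging preserves the interior equation, since it is linear. The boundary condition is almost preserved if we average at scale $h$ in $(x',t)$ and at the finer scale $h^2$ in $x_n$. Apart from calculus, the only outside result used is the Cauchy-Lipschitz theorem for a globally Lipschitz vector field on a Banach space.

Several ingredients are borrowed. Mollifying the solution of a scheme in order to insert it into the limit equation is an idea of Krylov \cite{K1}, developed by Barles and Jakobsen \cite{BJ1,BJ2}; see \cite{PRR} for Krylov's regularization with Dirichlet conditions. Uniqueness of viscosity solutions is obtained through regular approximations in \cite{K2}, for other equations. Recovering normal derivatives from tangential ones by means of the equation is the classical device of boundary regularity theory. From \cite{FIM} we keep the treatment of the discrete problem for $\beta>0$ (Cauchy-Lipschitz and the barriers $u_0\pm Ct$), and the form of the penalization in the maximum principle, including a strictly concave term in $x_n$. For related maximum principles with dynamical boundary conditions see \cite{IN,A}, and for explicit kernels of the linear problem see \cite{IKK}.

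\subsection{Organization of the paper}

Section~\ref{sec:visc} contains the definitions and the statement of the maximum principle. Barriers are built in Section~\ref{sec:bar}, and the discrete problem is solved in Section~\ref{sec:disc}. The averaging is carried out in Section~\ref{sec:approx}. Theorem~\ref{main} is proved in Section~\ref{sec:proof}, and the maximum principle in Section~\ref{sec:max}.

\section{Viscosity solutions}\label{sec:visc}

We treat the two models together by allowing $\eps=0$, with $\Omega^0=\Omega$, $\Gamma^0=\Gamma$, $\Delta^0=\Delta$ and $D^0=\partial/\partial x_n$. For $\eps=0$, problem \eqref{FK}-\eqref{FK0} is then \eqref{PN}-\eqref{PN0}. We set
\[
\I^\eps[\varphi]=\beta\varphi_t-\Delta^\eps\varphi,\qquad
\B^\eps[\varphi]=\varphi_t-F(\varphi)-D^\eps\varphi,\qquad
L=\|F'\|_{L^\infty},\qquad \lambda=L+1 .
\]
A \emph{test function} is a function on $\Ob^\eps\times[0,T)$ which is $C^1$ in $t$ at each site if $\eps>0$, and $C^2$ in $(x,t)$ if $\eps=0$. When $\eps>0$, a local extremum at $(x_0,t_0)$ is taken among the points with $|x-x_0|\le\eps$ and $t$ close to $t_0$. The following definition is that of \cite[Section~3]{FIM}; see \cite{CIL} for the general theory.

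\begin{definition}[\textbf{Viscosity sub/super-solutions}]\label{def}
Let $\eps\ge0$. A locally bounded upper semicontinuous function $u$ on $\Ob^\eps\times[0,T)$ is a \emph{subsolution} of \eqref{FK} if, whenever $\psi$ is a test function and $u-\psi$ has a local maximum equal to $0$ at $(x_0,t_0)$, we have at that point
\begin{equation}\label{visc}
\left\{\begin{aligned}
&\I^\eps[\psi]\le0 &&\text{if }x_0\in\Omega^\eps,\text{ and }t_0>0\text{ or }\beta=0,\\
&\B^\eps[\psi]\le0 &&\text{if }x_0\in\partial\Omega^\eps,\ t_0>0\text{ and }\eps>0,\\
&\min\{\I^0[\psi],\B^0[\psi]\}\le0 &&\text{if }x_0\in\partial\Omega,\ t_0>0\text{ and }\eps=0.
\end{aligned}\right.
\end{equation}
\emph{Supersolutions} are defined symmetrically, with lower semicontinuity, local minima, reversed inequalities and $\max$ in place of $\min$. A \emph{viscosity solution} of \eqref{FK}-\eqref{FK0} is a continuous function which is both a subsolution and a supersolution, and which satisfies \eqref{FK0}.
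\end{definition}

\begin{theorem}[\textbf{Comparison with a test function}]\label{max}
Let $\eps\ge0$, $T<+\infty$, $a\ge0$, $\kappa>0$ and $M\ge2$. Let $u$ be a subsolution of \eqref{FK} and $\varphi$ a test function such that $u-\varphi\le M$ everywhere and
\[
\I^\eps[\varphi]\ge-\kappa^2\ \text{ in }\Omega^\eps\times[0,T),\qquad
\B^\eps[\varphi]\ge-\kappa\ \text{ on }\partial\Omega^\eps\times(0,T),\qquad
u\le\varphi+a\ \text{ on }\Gamma^\eps\times\{0\}.
\]
Then
\[
u\le\varphi+2M\kappa x_n+e^{\lambda t}(a+3M\kappa)\qquad\text{on }\Ob^\eps\times[0,T).
\]
\end{theorem}

The proof is given in Section~\ref{sec:max} and uses nothing from the other sections. Replacing $u$, $\varphi$ and $F(r)$ by $-u$, $-\varphi$ and $-F(-r)$ gives the symmetric statement for supersolutions. The same applies to the next corollary, which is obtained by letting $\kappa\to0$ on each interval $[0,T')$ with $T'<T$.

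\begin{corollary}\label{cor}
Let $\eps\ge0$, $T\le+\infty$ and $a\ge0$. Let $u$ be a bounded subsolution of \eqref{FK}, and let $\varphi$ be a bounded test function with $\I^\eps[\varphi]\ge0$ in $\Omega^\eps\times[0,T)$ and $\B^\eps[\varphi]\ge0$ on $\partial\Omega^\eps\times(0,T)$. If $u\le\varphi+a$ on $\Gamma^\eps\times\{0\}$, then $u\le\varphi+ae^{\lambda t}$ everywhere.
\end{corollary}

\section{Construction of barriers}\label{sec:bar}

From now on, $C$ denotes a constant which may change from line to line and is independent of $\eps$.

\begin{proposition}[\textbf{Uniform barriers for $\beta\ge0$}]\label{bar}
Let $\eps>0$ and let $u$ be a bounded viscosity solution of \eqref{FK}-\eqref{FK0}. Then, with $C$ independent of $T$,
\begin{equation}\label{barest}
|u(x,t)|\le C(1+t),\qquad |u(x,t)-u_0(z)|\le C(|x-z|+t)
\end{equation}
for all $(x,t)\in\Ob^\eps\times[0,T)$ and $z\in\Gamma$.
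\end{proposition}

\begin{proof}
If $\beta>0$, set $U^\pm=u_0$; then $|\Delta^\eps U^\pm|\le C$ by \eqref{reg}. If $\beta=0$, set
\[
U^\pm(x)=u_0(x')e^{-x_n}\pm A(1-e^{-x_n}),\qquad A=\|u_0\|_{L^\infty}+\sup_{\eps>0}\|\Delta'_\eps u_0\|_{L^\infty}<+\infty .
\]
In this case, with $c_\eps=2(\cosh\eps-1)/\eps^2\ge1$,
\[
\pm\Delta^\eps U^\pm=e^{-x_n}\big(\pm\Delta'_\eps u_0-c_\eps(A\mp u_0)\big)\le0 .
\]
In both cases $U^\pm$ are bounded and Lipschitz on $\Ob$, and equal to $u_0$ on $\Gamma$. In particular $|D^\eps U^\pm|\le C$. Since $F$ is bounded, a large enough $C$ gives $\pm\I^\eps[U^\pm\pm Ct]\ge0$ and $\pm\B^\eps[U^\pm\pm Ct]\ge0$. By Corollary~\ref{cor},
\[
U^--Ct\le u\le U^++Ct .
\]
This implies \eqref{barest}, because $|U^\pm(x)-u_0(z)|=|U^\pm(x)-U^\pm(z)|\le C|x-z|$.
\end{proof}

\section{Existence and uniqueness for the discrete problem}\label{sec:disc}

\begin{theorem}[\textbf{Existence and uniqueness, $\beta\ge0$}]\label{disc}
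For $\eps>0$ there is a function $u^\eps\in C^1([0,+\infty);\ell^\infty(\Ob^\eps))$ which satisfies \eqref{FK0} and solves the equations \eqref{FK} pointwise for all $t\ge0$. For every $T\le+\infty$, it is the unique bounded viscosity solution of \eqref{FK}-\eqref{FK0}.
\end{theorem}

\begin{proof}
{\bf Step 1: Existence.} If $\beta>0$, then \eqref{FK} is an ODE in $\ell^\infty(\Ob^\eps)$ with a globally Lipschitz right-hand side, and the Cauchy-Lipschitz theorem applies.

Let $\beta=0$. Let $P$ be the operator which leaves a function unchanged on $\partial\Omega^\eps$ and replaces its value at each site of $\Omega^\eps$ by the mean over the $2n$ neighbours. Extend $g\in\ell^\infty(\partial\Omega^\eps)$ by zero to $\Omega^\eps$. If $g\ge0$, then $Pg\ge g$, so the sequence $P^kg$ is nondecreasing and bounded by $\|g\|_\infty$. Writing $g=g^+-g^-$, we see that the pointwise limit $Eg=\lim_kP^kg$ exists for every $g$. The map $E$ is linear, $\|Eg\|_\infty\le\|g\|_\infty$, and $Eg=g$ on $\partial\Omega^\eps$. Moreover $PEg=Eg$, that is, $\Delta^\eps Eg=0$ in $\Omega^\eps$. We solve the globally Lipschitz ODE
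\[
g_t=F(g)+D^\eps Eg,\qquad g(0)=u_0,
\]
in $\ell^\infty(\partial\Omega^\eps)$, and take $u^\eps=Eg$.

\step{Step 2: Viscosity property and uniqueness.} If $u^\eps-\psi$ has a zero local maximum at $(x_0,t_0)$, then at that point $\Delta^\eps u^\eps\le\Delta^\eps\psi$ if $x_0\in\Omega^\eps$, and $D^\eps u^\eps\le D^\eps\psi$ if $x_0\in\partial\Omega^\eps$. If $t_0>0$ we also have $u^\eps_t=\psi_t$. This gives \eqref{visc}, and local minima are treated alike. Since $u^\eps$ is itself a test function, Corollary~\ref{cor} with $\varphi=u^\eps$ and $a=0$ shows that every bounded viscosity solution equals $u^\eps$.
\end{proof}

\begin{lemma}[\textbf{Tangential Lipschitz bound}]\label{lip}
For all $x\in\Ob^\eps$, $y\in\partial\Omega^\eps$ and $t,s\ge0$,
\[
|u^\eps(x+y,t+s)-u^\eps(x,t)|\le Ce^{\lambda t}(|y|+s).
\]
\end{lemma}

\begin{proof}
The translate $u^\eps(\cdot+y,\cdot+s)$ also solves the equations \eqref{FK} pointwise. By \eqref{barest}, it differs from $u^\eps$ by at most $C(|y|+s)$ on $\Gamma^\eps\times\{0\}$. Apply Corollary~\ref{cor} in both directions.
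\end{proof}

\section{Construction of smooth approximate solutions}\label{sec:approx}

\begin{proposition}[\textbf{One approximate solution for all finer meshes}]\label{approx}
Let $0<\eps\le1$ and $h=\eps^{1/5}$. There is a function $\varphi^\eps\in C^\infty(\Ob\times[0,+\infty))$ with the following property. For each $T<+\infty$ there is $C$ such that, for all $t\in[0,T]$ and all $\sigma\in[0,\eps]$,
\[
\begin{aligned}
&|\varphi^\eps|\le C\ \text{ in }\Ob,\qquad &&|\I^\sigma[\varphi^\eps]|\le Ch^2\ \text{ in }\Omega^\sigma,\\
&|\varphi^\eps(\cdot,0)-u_0|\le Ch\ \text{ on }\Gamma,\qquad &&|\B^\sigma[\varphi^\eps]|\le Ch\ \text{ on }\partial\Omega^\sigma .
\end{aligned}
\]
\end{proposition}

\begin{proof}
All estimates below are for $t\in[0,T]$. We write $\delta=\delta_\eps$ and $\Delta'=\Delta'_\eps$, and we note that $\eps\le h^2\le h\le1$. Fix $\rho\in C_c^\infty((1,2))$ with $\rho\ge0$ and $\int\rho=1$, and put $\rho_r(s)=\rho(s/r)/r$.

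\step{Step 1: Averaging in $(x',t)$.} Set $v(x,t)=u^\eps(\eps\lfloor x/\eps\rfloor,t)$ for $x_n\ge0$, with integer parts taken coordinatewise, and $v=0$ for $x_n<0$. With $R(y',s)=\rho_h(y_1)\cdots\rho_h(y_{n-1})\rho_h(s)$, define
\[
V(x,t)=\int v(x'+y',x_n,t+s)\,R\,dy'ds,\qquad
f(x,t)=\int F\big(v(x'+y',x_n,t+s)\big)\,R\,dy'ds .
\]
These functions are smooth in $(x',t)$ and constant in $x_n$ on each interval $[j\eps,(j+1)\eps)$. Averaging \eqref{FK} gives
\begin{equation}\label{eqV}
\beta V_t=\Delta^\eps V\quad\text{for }x_n\ge\eps,\qquad\qquad
V_t-\delta V=f+\eps\Delta'V\quad\text{for }x_n=0 .
\end{equation}
By Lemma~\ref{lip}, $|v(x'+y',x_n,t+s)-v(x,t)|\le Ch$ for $(y',s)$ in the support of $R$. A derivative of $R$ of order $m\ge1$ has integral zero and $L^1$ norm at most $Ch^{-m}$. Hence, for every derivative $\partial^m$ of order $m\ge1$ in the variables $(x',t)$,
\begin{equation}\label{tang}
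|V-v|+|f-F(v)|\le Ch,\qquad |\partial^mV|+|\partial^mf|\le Ch^{1-m}.
\end{equation}

\step{Step 2: The boundary condition almost holds in a strip.} Let $S=\{0\le x_n\le2h^2\}\times[0,T]$. For a function $g$ on $S$, set
\[
g^\flat(x,t)=g(x',0,t),\qquad N(g)=\sup_S\big(|g|+h|g_t|\big).
\]
A second difference quotient is bounded by the supremum of the corresponding second derivative, so \eqref{tang} yields
\[
N(V_t)\le C,\qquad N(f)\le C,\qquad N(\Delta'V)\le C/h .
\]
The second equation in \eqref{eqV} now gives $N((\delta V)^\flat)\le C$. By \eqref{ops}, the first one reads
\[
\delta V(x,t)-\delta V(x-\eps e_n,t)=\eps\,(\beta V_t-\Delta'V)(x,t)\qquad\text{for }x_n\ge\eps .
\]
We sum it over the layers $x_n=\eps,2\eps,\dots$ up to a given point of $S$. There are at most $2h^2/\eps$ of them, so
\[
N\big(\delta V-(\delta V)^\flat\big)\le2h^2\cdot C/h\le Ch .
\]
In particular $N(\delta V)\le C$. Summing $\eps\,\delta V$ over the layers in the same way, we get
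\begin{equation}\label{flat}
N(V-V^\flat)\le Ch^2,\qquad\text{and in particular}\quad|V_t-V_t^\flat|\le Ch\quad\text{in }S.
\end{equation}
Thus $V_t-\delta V$ differs by $O(h)$ from its boundary value $f^\flat+\eps(\Delta'V)^\flat$. Since $|\eps\Delta'V|\le Ch$, and $|f-F(V)|\le Ch$ by \eqref{tang}, we conclude that
\begin{equation}\label{strip}
|V_t-\delta V-F(V^\flat)|\le Ch\qquad\text{in }S.
\end{equation}

\step{Step 3: Averaging in $x_n$.} Define
\[
\varphi(x,t)=\varphi^\eps(x,t)=\int V(x',x_n+r,t)\,\rho_{h^2}(r)\,dr .
\]
Only values $r\in(h^2,2h^2)$ contribute, and $h^2\ge\eps$. Therefore \eqref{eqV}, \eqref{flat} and \eqref{strip} give
\begin{equation}\label{eqphi}
\beta\varphi_t=\Delta^\eps\varphi\quad\text{for }x_n\ge0,\qquad\qquad
|\varphi_t-\delta\varphi-F(\varphi)|\le Ch\quad\text{for }x_n=0 .
\end{equation}
The function $\varphi$ is the convolution of $v$, which is bounded uniformly in $\eps$ by \eqref{barest}, with a smooth kernel whose smallest scale is $h^2$. So it is smooth on $\R^n\times[0,+\infty)$, and $|D_x^m\varphi|\le Ch^{-2m}$ for $0\le m\le4$. By Taylor's formula and $\eps=h^5$, for every $\sigma\in[0,\eps]$,
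\[
|\Delta^\sigma\varphi-\Delta\varphi|\le C\eps^2h^{-8}=Ch^2,\qquad
\Big|D^\sigma\varphi-\frac{\partial\varphi}{\partial x_n}\Big|+\Big|\delta\varphi-\frac{\partial\varphi}{\partial x_n}\Big|\le C\eps h^{-4}=Ch .
\]
Together with \eqref{eqphi}, this proves the bounds on $\I^\sigma[\varphi]$ and $\B^\sigma[\varphi]$. Finally, for $z\in\Gamma$, the number $\varphi(z,0)$ is an average of values $u^\eps(x,s)$ with $|x-z|+s\le Ch$. Hence $|\varphi(z,0)-u_0(z)|\le Ch$ by \eqref{barest}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

The assertion about the discrete problem is Theorem~\ref{disc}. We construct $u^0$ for all $t\ge0$ and then prove uniqueness on an arbitrary time interval.

\step{Step 1: Construction of $u^0$ and convergence.} Fix $T'<+\infty$ and let $0<\sigma\le\eps\le1$. By \eqref{barest} and Proposition~\ref{approx}, we can apply Theorem~\ref{max} and its symmetric version to $u^\sigma$ and $\varphi^\eps$, with $a=\kappa=C\eps^{1/5}$ and with $M$ independent of $\sigma$ and $\eps$. This gives
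\begin{equation}\label{key}
|u^\sigma-\varphi^\eps|\le C(1+x_n)\,\eps^{1/5}\qquad\text{on }\Ob^\sigma\times[0,T').
\end{equation}
For $0<\eta\le\eps$, the triangle inequality then shows that
\[
|\varphi^\eta-\varphi^\eps|\le C(1+x_n)\,\eps^{1/5}
\]
on $\Ob^\sigma\times[0,T')$ for every $\sigma\in(0,\eta]$. Letting $\sigma\to0$, we extend this inequality to $\Ob\times[0,T')$ by continuity. Hence $\varphi^\eps$ converges locally uniformly on $\Ob\times[0,+\infty)$ to a continuous function $u^0$, and
\[
|u^0-\varphi^\eps|\le C(1+x_n)\,\eps^{1/5}\qquad\text{on }\Ob\times[0,T').
\]
Combining this with \eqref{key} for $\sigma=\eps$, we obtain \eqref{rate}. By Proposition~\ref{approx}, $u^0$ is bounded and satisfies \eqref{PN0}.

\step{Step 2: $u^0$ is a viscosity solution.} This is the usual stability argument. Suppose that $u^0-\psi$ has a zero local maximum at $P_0=(x_0,t_0)$, where either $t_0>0$, or $\beta=0$ and $x_0\in\Omega$. Adding $|(x,t)-P_0|^4$ to $\psi$, we may assume that the maximum is strict. Then $\varphi^\eps-\psi$ has local maxima at points $P_\eps=(x_\eps,t_\eps)\to P_0$. If $t_0>0$, then $\varphi^\eps_t=\psi_t$ at $P_\eps$ for small $\eps$. If $t_0=0$, only Case 1 below occurs for small $\eps$, and it involves no time derivative since $\beta=0$.

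\smallskip\noindent{\bf Case 1: $x_\eps\in\Omega$.} Then $\Delta\varphi^\eps\le\Delta\psi$ at $P_\eps$, so $\I^0[\psi]\le\I^0[\varphi^\eps]\le C\eps^{2/5}$ there.

\smallskip\noindent{\bf Case 2: $x_\eps\in\partial\Omega$.} Then $D^0\varphi^\eps\le D^0\psi$ at $P_\eps$, so $\B^0[\psi]\le\B^0[\varphi^\eps]+L|\varphi^\eps-\psi|\le o(1)$ there.

\smallskip\noindent
One of the two cases holds along a sequence $\eps\to0$, and Case 2 can do so only if $x_0\in\partial\Omega$. In the limit we obtain \eqref{visc}. The supersolution property is symmetric.

\step{Step 3: Uniqueness.} Let $w$ be a bounded subsolution of \eqref{PN} on $[0,T)$ with $w(\cdot,0)\le u_0$ on $\Gamma$, and let $T'<T$. By Proposition~\ref{approx} with $\sigma=0$, we can apply Theorem~\ref{max} for the continuous problem to $w$ and $\varphi^\eps$. We get
\[
w\le\varphi^\eps+C(1+x_n)\,\eps^{1/5}\qquad\text{on }\Ob\times[0,T'),
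\]
where $C$ depends on the bound for $w$ but not on $\eps$. Hence $w\le u^0$. In the same way, every bounded supersolution with $w(\cdot,0)\ge u_0$ on $\Gamma$ satisfies $w\ge u^0$. So $u^0$ is the only bounded viscosity solution. \qed

\begin{remark}
Step 3 places $u^0$ between any bounded subsolution and any bounded supersolution of \eqref{PN}-\eqref{PN0}. The comparison principle for semicontinuous functions, on which the proof in \cite{FIM} rests, is thus recovered as a consequence.
\end{remark}

\section{Proof of Theorem \ref{max}}\label{sec:max}

\noindent{\bf Step 1: Test function.} Let $p(x)=2M(1-e^{-\kappa x_n})$. Since $2(\cosh s-1)\ge s^2$ and $1-e^{-s}\le s$, we have, for every $\eps\ge0$,
\begin{equation}\label{p}
0\le p\le2M\kappa x_n,\qquad \Delta^\eps p\le-2M\kappa^2e^{-\kappa x_n},\qquad D^\eps p\le2M\kappa .
\end{equation}
For $\alpha>0$, set
\[
\Theta(x,t)=e^{-\lambda t}(u-\varphi-p)-\alpha\Big(|x'|^2+\frac1{T-t}\Big),\qquad m=\sup_{\Ob^\eps\times[0,T)}\Theta .
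\]
It suffices to prove that $m\le a+3M\kappa$ for all small $\alpha$, since the theorem then follows by letting $\alpha\to0$. Suppose instead that $m>a+3M\kappa$.

Where $\Theta>0$, the bound $u-\varphi\le M$ gives $\alpha(|x'|^2+\frac1{T-t})<M$ and $p<M$. The last inequality means that $e^{-\kappa x_n}>1/2$. So $\{\Theta>0\}$ lies in a compact subset of $\Ob^\eps\times[0,T)$, and the upper semicontinuous function $\Theta$ attains the value $m$ at a point $P_0=(x_0,t_0)$, where $e^{-\kappa x_n}>1/2$. Set
\[
\psi=\varphi+p+q,\qquad q(x,t)=e^{\lambda t}\Big(m+\alpha|x'|^2+\frac{\alpha}{T-t}\Big).
\]
Then $u\le\psi$ everywhere, with equality at $P_0$. Moreover, with $K=2n(1+\eps)e^{\lambda T}$,
\begin{equation}\label{q}
q\ge m,\qquad q_t\ge\lambda q,\qquad \Delta^\eps q\le K\alpha,\qquad D^\eps q\le K\alpha .
\end{equation}

\step{Step 2: Getting a contradiction.} Take $\alpha$ so small that $K\alpha<\min\{\kappa,\kappa^2\}$. Suppose first that $x_0\in\Omega^\eps$, or that $\eps=0$; in the latter case the bound on $\I^0[\varphi]$ holds up to $\partial\Omega$ by continuity. From \eqref{p}, \eqref{q} and $M\ge2$, we get at $P_0$
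\[
\I^\eps[\psi]=\I^\eps[\varphi]+\beta q_t-\Delta^\eps p-\Delta^\eps q\ge-\kappa^2+M\kappa^2-K\alpha>0 .
\]
Suppose next that $x_0\in\partial\Omega^\eps$ and $t_0>0$. Then $p(x_0)=0$, so $F(\psi)\le F(\varphi)+Lq$ at $P_0$. Since $\lambda-L=1$, we get at $P_0$
\[
\B^\eps[\psi]\ge\B^\eps[\varphi]+q_t-Lq-D^\eps p-D^\eps q\ge-\kappa+m-2M\kappa-K\alpha>0 .
\]
Thus each of the three inequalities in \eqref{visc} fails whenever it applies. The only points at which none of them applies are those of $\Gamma^\eps\times\{0\}$, and there $\Theta\le a<m$. This contradiction completes the proof. \qed

\end{document}
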